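# Approximate Identities without the Approximation Property

Claude

*Autonomous unpublished manuscript*

## Introduction

We are concerned with two questions about a Banach space $X$.

*If the algebra of compact (approximable) operators on $X$ has a left approximate identity, bounded or not, must $X$ have the compact approximation property (the approximation property)?*

*Does every compact subset of $X$ lie in $\overline{T(B_X)}$ for some compact operator $T$ on $X$?*

Both grew out of the work of P.G. Dixon [3]. P.G. Casazza and H. Jarchow [1] took them up and showed that the second has a negative answer if $T$ is required to be approximable. They left both questions open as stated, the second even for subspaces of $c_0$ and $\ell_p$.

We shall answer both in the negative by a single example, which can be placed inside $c_0$ or inside any $\ell_p$, $2<p<\infty$. Its approximate identity consists of finite rank projections. The construction also yields a space with the approximation property for which the second question has a negative answer. Along the way we settle problems (a), (b), (c) and (e) of [1].

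## Approximate Identities

Scalars may be real or complex. We write $\mathcal K(X)$ for the compact operators on $X$ and $\overline{\mathcal F}(X)$ for the norm closure of the finite rank operators. A net $(S_\alpha)$ in one of these algebras is a *left approximate identity* (LAI) if $\|S_\alpha T-T\|\to0$ for every $T$ in the algebra. Right approximate identities (RAI) are defined symmetrically.

The space $X$ has AP [CAP] if its identity is a limit of finite rank [compact] operators, uniformly on compact sets. It has BAP [BCAP] if these operators can be taken uniformly bounded. As in [1], $X$ has *property* $(\mathcal K)$ if every compact subset of $X$ is contained in $\overline{T(B_X)}$ for some $T\in\mathcal K(X)$. Property $(\overline{\mathcal F})$ is defined in the same way.

**Theorem A** (Dixon [3]). *Let $X$ be a Banach space.*

(a) *$X$ has BAP [BCAP] if and only if $\overline{\mathcal F}(X)$ [$\mathcal K(X)$] has a bounded LAI. In that case $X$ has $(\overline{\mathcal F})$ [$(\mathcal K)$].*

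(b) *If $X$ has AP [CAP], then $\overline{\mathcal F}(X)$ [$\mathcal K(X)$] has a LAI.*

(c) *The converse of* (b) *holds when $X$ has $(\overline{\mathcal F})$ [$(\mathcal K)$].*

Bounded RAI's were investigated by C. Samuel [16] and by N. Grønbæk and G.A. Willis [7]. More recently, W.B. Johnson and G. Schechtman [9] determined which closed ideals of operators on $L_p$ have a LAI. We know of no earlier example showing that the extra hypothesis in (c) is needed, and of no space in the literature that is shown to fail $(\mathcal K)$. Here is our main result.

**Theorem 1.** *Let $2<p<\infty$. There is a closed subspace $X$ of $\ell_p$, and also one of $c_0$, with the following properties.*

(a) *$X$ fails CAP.*

(b) *Given $T_1,\dots,T_N\in\mathcal K(X)$ and $\varepsilon>0$, there is a finite rank projection $S$ on $X$ with $\|ST_j-T_j\|<\varepsilon$ for all $j$. Thus $\mathcal K(X)$ and $\overline{\mathcal F}(X)$ have a LAI.*

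(c) *$X$ fails $(\mathcal K)$.*

The space is a chain of finite dimensional blocks. Their normalized traces are tied together by the method of P. Enflo [4] and A.M. Davie [2], and this gives (a). Sparsely along the chain we insert blocks with few operators, in the sense of E.D. Gluskin [6], S.J. Szarek [18] and P. Mankiewicz [12]. The new step is to show that the part of an arbitrary operator which ends in such a block is close to a scalar in all but a few coordinates. For a compact operator the scalar is small. The chain can then be cut behind that block, with a correction on the exceptional coordinates.

From now on $2<p\le\infty$, and for $p=\infty$ all infinite $\ell_p$-sums are $c_0$-sums. We let $q$ be the conjugate exponent and put
$$\theta=\tfrac12-\tfrac1p=\tfrac1q-\tfrac12 .$$
The letters $C,c$ denote positive constants depending only on $p$, and $|\cdot|$ denotes Euclidean norms. Two elementary inequalities will be used repeatedly. For a scalar sequence $a$,
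$$\|a\|_p\le\|a\|_\infty^{2\theta}\,|a|^{1-2\theta}.\tag{1}$$
If $a'$ arises from $a$ by deleting its $k$ entries of largest modulus, then
$$|a'|\le k^{1/2-1/t}\|a\|_t\qquad(1\le t\le2).\tag{2}$$

## Random Bases

Let $\mathbb G_d$ be $SO(d)$ or $U(d)$, according to the scalar field $\mathbb K$, with Haar measure, where $d\ge3$. The entries of $U=(u_{ij})\in\mathbb G_d$ have mean zero, and $\mathbb E\,u_{ij}\overline{u_{kl}}=\delta_{ik}\delta_{jl}/d$. In the complex case $\mathbb E\,u_{ij}u_{kl}=0$. We need the following concentration inequality; see [13, Theorem 5.17].

**Theorem B.** *If $f:\mathbb G_d\to\mathbb K$ is $\lambda$-Lipschitz for the Hilbert–Schmidt norm, then*
$$\mathbb P(|f-\mathbb Ef|>t)\le4\exp(-c\,d\,t^2/\lambda^2).$$

Part (b) of the next lemma is B.S. Kashin's theorem [10], and (c) is a variant of the results in [12], [18]. We give proofs, since one matrix has to serve for all three parts.

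**Lemma 1.** *For every large $d$ there is $U\in\mathbb G_d$ with the following properties. Put $M=d^{\theta/4}$, and let $E$ be $\mathbb K^d$ with the norm $\|h\|_E=\|(|h|,\,M\|h\|_p,\,M\|Uh\|_p)\|_p$.*

(a) *$|u_{ij}|\le C(d^{-1}\log d)^{1/2}$ for all $i,j$.*

(b) *$|v|\le Cd^{-1/2}(\|v\|_1+\|Uv\|_1)$ for all $v$.*

(c) *$\|A\|_{HS}\le Cd^{1/2-\theta/16}\|A\|_{E\to E}$ whenever $\operatorname{tr}A=0$.*

*Proof.* We show that each property holds with probability tending to one. For (a) this is immediate from Theorem B.

(b) Let $k=\lceil\epsilon d\rceil$. In the unit sphere of each $k$-dimensional coordinate subspace choose a $\frac14$-net with at most $9^{2k}$ points. If $\epsilon$ is a small enough absolute constant, Theorem B shows that, with probability tending to one, $|\langle Uv,w\rangle|\le\frac14$ for all net points $v,w$. Then $|\langle Uv,w\rangle|\le\frac12|v||w|$ whenever $v$ and $w$ have at most $k$ nonzero entries.

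For arbitrary $v$, write $v=v_0+v_1$ and $Uv=w_0+w_1$, where $v_0,w_0$ carry the $k$ largest entries. We get
$$|v|^2=\langle Uv_0,w_0\rangle+\langle Uv_1,w_0\rangle+\langle Uv,w_1\rangle\le\tfrac12|v|^2+|v|(|v_1|+|w_1|).$$
Now use (2) with $t=1$.

(c) Put $k=\lceil d^{1/8}\rceil$ and $\beta=d^{-\theta/8}$. For matrices write $(A|B)=d^{-1}\operatorname{tr}AB^*$ and $\|A\|_2=(A|A)^{1/2}$. Let $\mathcal S$ be the set of $d\times d$ matrices whose rows have Euclidean norm at most one and at most $k$ nonzero entries, all with real and imaginary parts in $d^{-1}\mathbb Z$. Then
$$\log\#\mathcal S\le Cd^{9/8}\log d.$$
For $F\in\mathcal S$, let $F_0$ be obtained by removing the singular values exceeding $d^{1/4}$. As $\|F\|_{HS}^2\le d$, the trace norm of $F-F_0$ is at most $d^{3/4}$.

For $F,F',G,G'\in\mathcal S$, consider
$$f(U)=(U^*G+U^*G'U\mid F_0+F_0'U),\qquad f_1(U)=d^{-1}\operatorname{tr}F'U.$$
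Both functions are $Cd^{-1/4}$-Lipschitz, because $F_0,F_0'$ have operator norm at most $d^{1/4}$ and all four matrices have Hilbert–Schmidt norm at most $d^{1/2}$. The moment formulas give $\mathbb Ef_1=0$ and
$$\mathbb Ef=d^{-2}\operatorname{tr}G'\cdot\overline{\operatorname{tr}F_0}+O(d^{-1}).$$
A deviation from the mean by more than $d^{-1/8}$ has probability at most $4\exp(-cd^{5/4})$. So, with probability tending to one, no such deviation occurs for any choice of the four matrices. Fix such a $U$.

Let $\operatorname{tr}A=0$ and $\|A\|_{E\to E}\le1$. Each row of $A$ or of $UA$ is a functional of norm at most $1/M$ on $E$. By the Hahn–Banach theorem it has the form $a+b+b'U$, with $|a|\le1/M$ and $\|b\|_q,\|b'\|_q\le1$. Keep the $k$ largest entries of $b$ and $b'$, and round their real and imaginary parts towards zero. By (2) we obtain $F,F',G,G'\in\mathcal S$ with
$$\|A-F-F'U\|_2\le C\beta,\qquad\|A-U^*G-U^*G'U\|_2\le C\beta.$$
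In particular $\|A\|_2\le C$. The Euclidean operator norm of $A$ is at most $3M\le3d^{1/8}$, so pairing $A$ with $F-F_0$ or with $(F'-F'_0)U$ gives at most $3d^{-1/8}$ in modulus. Therefore
$$\|A\|_2^2=(A\mid F_0+F_0'U)+O(\beta)=f(U)+O(\beta).$$
Taking traces in the first approximation gives $0=d^{-1}\operatorname{tr}F_0+f_1(U)+O(\beta)$, whence $d^{-1}\operatorname{tr}F_0=O(\beta)$. Since $|\operatorname{tr}G'|\le d$, we conclude that $f(U)=O(\beta)$. QED

Put $d_m=2^m$, $H_m=\mathbb K^{d_m}$ for $m\ge1$, and $H_0=\{0\}$. Let $\pi_m$ be the coordinate projections of the orthogonal sum of the $H_m$, and put
$$\Pi_m=\pi_1+\dots+\pi_m,\qquad D_m=\pi_m-2\pi_{m-1}.$$
Let $\mathcal N=\{n_1,n_2,\dots\}$, where $n_{k+1}=2^{n_k}$ and $n_1$ is large, depending on $p$. For $n\in\mathcal N$, take $U_n$ and $M_n=d_n^{\theta/4}$ from Lemma 1. The unit vector basis $(e_i)$ of $H_n$ and the basis $(U_n^*e_i)$ are the two *test bases* of level $n$.

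Next we choose, for every $m\ge1$, an orthonormal basis $(\psi_g)_{g\in\Gamma_m}$ of $H_{m-1}\oplus H_m$, called the *link* of level $m$. The index sets $\Gamma_m$ are disjoint. Links and test bases together are called *systems*. Each system meets at most two of the spaces $H_m$, and each $H_m$ meets at most four systems. Two different systems meet at most one $H_m$ in common.

**Lemma 2.** *The links can be chosen so that, with $\mu_m=C(m/d_m)^{1/2}$,*

(a) *$|\langle\xi,\xi'\rangle|\le\mu_m$ if $\xi$ belongs to a system of level $m$ and $\xi'$ to a different system;*

(b) *$|\langle D_m\psi_g,\psi_{g'}\rangle|\le\mu_m$ for all $g,g'\in\Gamma_m$.*

*Proof.* For two test bases use Lemma 1(a). The first link is arbitrary. For $m\ge2$, choose the link of level $m$ at random, after that of level $m-1$. There are at most $C4^m$ inner products to control, each a $4$-Lipschitz function of the random matrix. All have mean zero; in (b) this is because $\operatorname{tr}D_m=0$. Apply Theorem B. QED

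## The Construction

Define
$$L_m=m^2\quad\text{if }m-1\notin\mathcal N,\qquad L_{n+1}=n\quad\text{if }n\in\mathcal N.$$
Then
$$\sum_{m>n}L_m^{-1}\le3/n\qquad(n\in\mathcal N).\tag{3}$$
Give the link of level $m$ the weight $L_m$, and the test bases of level $n$ the weight $M_n$. For a system $s$, let $W_s$ be its weight and put $\Psi_sx=(\langle x,\xi\rangle)_{\xi\in s}$. For the link of level $m$ we write $\Psi_m$.

Given $\mathcal A\subset\mathcal N$, we use all the links, and the test bases whose level belongs to $\mathcal A$. Let $w_m(x)$ be the $\ell_p$-norm of the short list consisting of $|\pi_mx|$ and the numbers $W_s\|\Psi_sx\|_p$, where $s$ runs through the systems of level $m$ in use. Let $X_{\mathcal A}$ be the completion of the finitely supported vectors under
$$\|x\|=\|(w_m(x))_{m\ge1}\|_p .$$
This is a closed subspace of $(\sum H_m)_p\oplus_p\ell_p$. Euclidean spaces embed uniformly into the spaces $\ell_p^k$, so $X_{\mathcal A}$ is isomorphic to a subspace of $\ell_p$, or of $c_0$ if $p=\infty$. The space of Theorem 1 is
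$$X=X_{\mathcal N}.$$
The other choices of $\mathcal A$ are auxiliary, and no constant will depend on $\mathcal A$.

Cutting a vector after level $m$ disturbs only one link. Hence $\|\Pi_m\|\le1+L_{m+1}$ and $\|\pi_m\|\le Cm^2$.

For $g\in\Gamma_m$, put $y_g=D_m\psi_g$. By Lemma 2, the coefficients of $y_g$ in any system are at most $2\mu_m$ in modulus. The same holds for $\pi_m\psi_g$, except in the link of level $m$ itself. The weights involved are at most $Cd_m^{\theta/4}$, while $\mu_m^{2\theta}=Cm^\theta d_m^{-\theta}$. So (1) gives
$$\|y_g\|\le C,\qquad\|\pi_m\psi_g\|\le CL_m\qquad(g\in\Gamma_m).\tag{4}$$

For a bounded operator $T$ on $X_{\mathcal A}$, put $\tau_0(T)=0$ and
$$\tau_m(T)=d_m^{-1}\operatorname{tr}(\pi_mT|_{H_m}),\qquad\rho_m(T)=\sup_{\|x\|\le1}\|(w_j(Tx))_{j\ge m}\|_p .$$
The numbers $\rho_m(T)$ decrease, and they tend to zero when $T$ is compact.

**Lemma 3.** *We have $|\tau_m(T)|\le C\rho_m(T)$ for every $T$. If $T$ is compact and $n\in\mathcal N$, then*
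$$|\tau_n(T)|\le C\rho_n(T)/n.$$
*Moreover $X_{\mathcal A}$ fails CAP, and for $p<\infty$ so does its dual.*

*Proof.* Computing traces in the link of level $m$, we find
$$\tau_m(T)=d_m^{-1}\sum_{g\in\Gamma_m}\langle T\pi_m\psi_g,\psi_g\rangle,\qquad\tau_m(T)-\tau_{m-1}(T)=d_m^{-1}\sum_{g\in\Gamma_m}\langle Ty_g,\psi_g\rangle .$$
Since $|\langle x,\psi_g\rangle|\le w_m(x)/L_m$, it follows from (4) that the two expressions are at most $C\rho_m(T)$ and $C\rho_m(T)/L_m$ in modulus. For compact $T$ the first tends to zero, and summing the second over $m>n$ gives the stated bound, by (3).

Now put
$$\Phi(T)=\lim_m\tau_m(T)=\sum_md_m^{-1}\sum_{g\in\Gamma_m}\langle Ty_g,\psi_g\rangle .$$
This has the form $\sum_jf_j(Tx_j)$ with $\sum\|f_j\|\|x_j\|<\infty$, so $\Phi$ is continuous for uniform convergence on compact sets. It vanishes on compact operators, and $\Phi(I)=1$. In the reflexive case the same series, read as a function of $T^*$, settles the dual. QED

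For $n\in\mathcal N$ and $g\in\Gamma_{n+1}$, we consider the functionals
$$\chi_g(x)=\langle x,\pi_n\psi_g\rangle=\sum_i\omega_{gi}\langle x,e_i\rangle,\qquad\omega_{gi}=\langle e_i,\psi_g\rangle .$$
They have norm at most one. The matrix $\omega$ has $3d_n$ rows and is an isometry for the Euclidean norms.

The next lemma controls what an operator can bring into $H_n$ from other blocks. The norms $\kappa_W$ in its proof are of the kind familiar from H.P. Rosenthal's spaces [15].

**Lemma 4.** *Let $n\in\mathcal N\setminus\mathcal A$ and $d=d_n$. Let $Y$ be $X_{\mathcal A}$ or one of its subspaces $\Pi_jX_{\mathcal A}$. Given $f_1,\dots,f_d\in Y^*$, put $f_i'=\sum_k(U_n)_{ik}f_k$. Then*
$$\sum_{g\in\Gamma_{n+1}}\Big\|\sum_i\omega_{gi}f_i\Big\|\le Cn^2\sum_i(\|f_i\|+\|f_i'\|).$$

*Proof. Step 1.* For a finite set $J$ and $W\ge1$, define a norm on $\mathbb K^J$ by
$$\kappa_W(z)=\inf\{|\alpha|+\|\beta\|_q:\ z=\alpha+W\beta\}.$$
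Note that $\kappa_1$ is the Euclidean norm. We claim that for $z_1,\dots,z_d\in\mathbb K^J$ and $z_i'=\sum_k(U_n)_{ik}z_k$,
$$\Big(\frac1d\sum_g\kappa_W\Big(\sum_i\omega_{gi}z_i\Big)^q\Big)^{1/q}\le\frac Cd\sum_i\big(\kappa_W(z_i)+\kappa_W(z_i')\big).\tag{5}$$

Take optimal decompositions $z_i=\alpha_i+W\beta_i$ and $z'_i=\alpha'_i+W\beta'_i$. For $\gamma\in J$ let $v_\gamma=(z_i(\gamma))_i$. Lemma 1(b) gives $|v_\gamma|\le A_\gamma+WB_\gamma$, where
$$A_\gamma=Cd^{-1/2}\sum_i(|\alpha_i(\gamma)|+|\alpha_i'(\gamma)|),\qquad B_\gamma=Cd^{-1/2}\sum_i(|\beta_i(\gamma)|+|\beta_i'(\gamma)|).$$
So we may write $v_\gamma=v^1_\gamma+Wv^2_\gamma$ with $|v^1_\gamma|\le A_\gamma$ and $|v^2_\gamma|\le B_\gamma$. Applying $\omega$ to each of these vectors decomposes $\sum_i\omega_{gi}z_i$ as $\tilde\alpha_g+W\tilde\beta_g$, where
$$\sum_g|\tilde\alpha_g|^2\le\sum_\gamma A_\gamma^2,\qquad\sum_g\|\tilde\beta_g\|_q^q\le(3d)^{1-q/2}\sum_\gamma B_\gamma^q.$$
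By Hölder's inequality, the left side of (5) is at most $Cd^{-1/2}(|A|+\|B\|_q)$. The triangle inequality in $\ell_2(J)$ and $\ell_q(J)$ now gives (5).

*Step 2.* Write $\xi^*=\langle\cdot,\xi\rangle$. By the Hahn–Banach theorem, the norm of $f\in Y^*$ is the least *cost*
$$\Big(\sum_m|a_m|^q+\sum_s\|b_s\|_q^q\Big)^{1/q}$$
of a representation
$$f=\sum_ma_m+\sum_sW_s\sum_{\xi\in s}b_s(\xi)\xi^*,\qquad a_m\in H_m^*.$$
Only the blocks $H_m\subset Y$ and the systems in use which meet them occur here. The equality can be checked on each such $H_m$, where it involves finitely many terms.

Take an optimal representation of each of the $2d$ functionals $f_i,f_i'$, and modify it as follows.

A system of level at most $10n$ has weight at most $Cn^2$, because $n\notin\mathcal A$ and $M_k\le n$ for $k\in\mathcal N$, $k<n$. We move its whole contribution into the terms $a_m$.

A system of level $m>10n$ has weight at most $d_m^{\theta/4}$. We keep the $\lceil d_m^{1/4}\rceil$ largest entries of $b_s$ and move the rest into the terms $a_m$. By (2), what is moved has Euclidean norm at most $\|b_s\|_q$.

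The cost has grown by a factor of at most $Cn^2$. Let $J_s\subset s$ be the union of the supports of the $2d$ remaining vectors $b_s$. It is empty for levels at most $10n$, and $\#J_s\le4d_m^{7/20}$ for a system of level $m>10n$.

*Step 3.* Fix $m\ge10n$ with $H_m\subset Y$. Consider the vectors $\pi_m\xi$, where $\xi\in J_s$ and $s$ meets $H_m$. We have
$$\pi_m=\tfrac13(2I+D_m)\ \text{ on }H_{m-1}\oplus H_m,\qquad\pi_m=\tfrac13(I-D_{m+1})\ \text{ on }H_m\oplus H_{m+1}.$$
By Lemma 2, the Gram matrix of these vectors differs by at most $C\mu_m$ in each entry from a diagonal matrix with entries in $\{\frac13,\frac23,1\}$. Its size is at most $Cd_m^{7/20}$. As $n_1$ is large, its least eigenvalue is at least $\frac16$.

For each system $s$ with $J_s\neq\emptyset$, let $H_{m(s)}$ be the lowest block it meets. The Gram estimate provides a linear map $\Lambda_s:H_{m(s)}^*\to\mathbb K^{J_s}$, of Euclidean norm at most $\sqrt6$, which recovers $z_s$ from the restriction to $H_{m(s)}$ of any sum $\sum_{s'}\sum_{\xi\in J_{s'}}z_{s'}(\xi)\xi^*$. For arbitrary $f\in Y^*$, define
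$$z_s(f)=\Lambda_s(f|_{H_{m(s)}}),\qquad r_m(f)=\Big(f-\sum_s\sum_{\xi\in J_s}z_s(f)(\xi)\,\xi^*\Big)\Big|_{H_m}.$$
These depend linearly on $f$. Put
$$\nu(f)=\Big(\sum_m|r_m(f)|^q+\sum_s\kappa_{W_s}(z_s(f))^q\Big)^{1/q}\in[0,\infty].$$

Decomposing each $z_s(f)$ optimally produces a representation of $f$ of cost at most $C\nu(f)$. Hence $\|f\|\le C\nu(f)$.

If $f$ is one of the $f_i,f_i'$, its representation from Step 2 gives $z_s(f)=\Lambda_sa_{m(s)}+W_sb_s$. The vectors $b_s$ therefore cancel in $r_m(f)$, and $\nu(f)\le Cn^2\|f\|$.

Finally, apply (5) to each of the linear maps $r_m$ (with $W=1$) and $z_s$. Sum the $q$-th powers and use Minkowski's inequality to get
$$\Big(\frac1d\sum_g\nu\Big(\sum_i\omega_{gi}f_i\Big)^q\Big)^{1/q}\le\frac Cd\sum_i\big(\nu(f_i)+\nu(f_i')\big).$$
The lemma follows. QED

We can now show that every operator is nearly scalar on most of the functionals $\chi_g$.

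**Proposition 1.** *Let $n\in\mathcal A$ and $\delta_n=d_n^{-\theta/20}$. Every bounded operator $T$ on $X_{\mathcal A}$ satisfies*
$$\sum_{g\in\Gamma_{n+1}}\|T^*\chi_g-\tau_n(T)\chi_g\|\le C\delta_nd_n\|T\|.$$

*Proof.* Assume $\|T\|\le1$, and put $R=T-\tau_n(T)I$ and $d=d_n$. Then $\|R\|\le C$ by Lemma 3. We treat $\chi_gR\pi_n$ and $\chi_gR(I-\pi_n)$ separately.

Let $E$ be $H_n$ with the norm of Lemma 1. We have $\|\pi_nx\|_E\le\|x\|$, and $\|h\|\le Cn^2\|h\|_E$ for $h\in H_n$. So $A=\pi_nR|_{H_n}$ has norm at most $Cn^2$ on $E$, and its trace is zero. Lemma 1(c) gives
$$\sum_g\|\chi_gR\pi_n\|\le\sum_g|A^*\pi_n\psi_g|\le(3d)^{1/2}\|A\|_{HS}\le Cn^2d^{1-\theta/16}.$$

Let $Y=X_{\mathcal A\setminus\{n\}}$. The map $I-\pi_n$ has norm at most $Cn^2$ from $Y$ to $X_{\mathcal A}$. Define $f_i\in Y^*$ by $f_i(x)=\langle R(I-\pi_n)x,e_i\rangle$. The associated functionals of Lemma 4 are $f_i'(x)=\langle R(I-\pi_n)x,U_n^*e_i\rangle$. Both test bases have weight $M_n$ in $X_{\mathcal A}$, so
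$$\|f_i\|,\ \|f_i'\|\le Cn^2/M_n.$$
The norm of $X_{\mathcal A}$ dominates that of $Y$. Hence Lemma 4 yields
$$\sum_g\|\chi_gR(I-\pi_n)\|\le Cn^4d^{1-\theta/4}.$$
Add the two estimates. QED

*Proof of Theorem 1,* (a) *and* (b). Part (a) is contained in Lemma 3. For (b), let $T_1,\dots,T_N$ be compact operators on $X$ of norm at most one. For $n\in\mathcal N$, put $\eta=\delta_n^{1/2}$ and
$$J=\{g\in\Gamma_{n+1}:\ \|T_j^*\chi_g-\tau_n(T_j)\chi_g\|>\eta\ \text{ for some }j\}.$$
By Proposition 1, $\#J\le CN\eta d_n$. So $\eta$ and $\mu_{n+1}(\#J)^{1/2}$ are both at most
$$\alpha_n=C(Nn\eta)^{1/2},$$
which decays exponentially in $n$.

Let $P_J$ be the orthogonal projection onto the span of $\{\psi_g:g\in J\}$, and define
$$S_n=\Pi_n-\tfrac32\,\pi_{n+1}P_J\pi_n .$$
The second term maps $H_n$ into $H_{n+1}$ and vanishes on all other blocks. Thus $S_n$ is a finite rank projection. We shall prove that $\|T_j-S_nT_j\|\to0$ as $n\to\infty$ in $\mathcal N$.

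Fix $T=T_j$ and $y\in B_X$, and write $\lambda=\tau_n(T)$ and
$$x=Ty,\qquad h=\pi_nx,\qquad v=P_Jh,\qquad\varphi=-\tfrac32\pi_{n+1}v.$$
Then $|v|\le|h|\le\rho_n(T)\le1$, and
$$z=x-S_nx=(I-\Pi_n)x-\varphi .$$
We have $w_m(z)=0$ for $m\le n$, and $w_m(z)=w_m(x)$ for $m\ge n+3$. There are no test bases at levels $n+1$ and $n+2$, and
$$\Psi_{n+1}z=\Psi_{n+1}x-\Psi_{n+1}(h+\varphi),\qquad\Psi_{n+2}z=\Psi_{n+2}x-\Psi_{n+2}\varphi .$$
Consequently,
$$\|z\|\le C\rho_n(T)+n\|\Psi_{n+1}(h+\varphi)\|_p+(n+2)^2\|\Psi_{n+2}\varphi\|_p .\tag{6}$$

The correction $\varphi$ was chosen so that
$$h+\varphi=(h-v)-\tfrac12D_{n+1}v .$$
The coefficients of $v$ in the link of level $n+1$ have $\ell_1$-norm at most $(\#J)^{1/2}$. By Lemma 2, all entries of $\Psi_{n+1}D_{n+1}v$ and of $\Psi_{n+2}\varphi$ are at most $C\alpha_n$ in modulus. By (1), both sequences have $\ell_p$-norm at most $C\alpha_n^{2\theta}$.

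It remains to estimate $\Psi_{n+1}(h-v)$. This sequence vanishes on $J$, and for $g\notin J$ its entry is
$$\chi_g((T-\lambda I)y)+\lambda\chi_g(y).$$
The first summands are at most $\eta$ in modulus and form a sequence of Euclidean norm at most $C$. The second summands form a sequence of Euclidean norm at most $|\lambda|$. So (1) gives
$$\|\Psi_{n+1}(h-v)\|_p\le C\eta^{2\theta}+|\lambda|.$$
Lemma 3 says that $n|\lambda|\le C\rho_n(T)$. Inserting all this in (6), we arrive at
$$\|T-S_nT\|\le C\rho_n(T)+Cn^2\alpha_n^{2\theta}\longrightarrow0 .$$
QED

## The Properties $(\overline{\mathcal F})$ and $(\mathcal K)$

Part (c) of Theorem 1 now follows from Theorem A(c). A direct proof exhibits the compact set and can be used again.

*Proof of Theorem 1*(c). Let $n\in\mathcal A$. By Lemma 3 and Proposition 1, every compact operator $T$ on $X_{\mathcal A}$ satisfies
$$\sum_{g\in\Gamma_{n+1}}\|T^*\chi_g\|\le C\,\frac{d_n}{n}\,\|T\|.\tag{7}$$
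On the other hand,
$$\sum_{g\in\Gamma_{n+1}}|\chi_g(y_g)|=2\sum_{g\in\Gamma_{n+1}}|\pi_n\psi_g|^2=2d_n.$$
By (4), the set
$$K=\{0\}\cup\{n^{-1/2}y_g:\ n\in\mathcal N,\ g\in\Gamma_{n+1}\}$$
is compact in $X$. If $K\subset\overline{T(B_X)}$ with $T$ compact, then (7) gives $2n^{-1/2}\le C\|T\|/n$ for all $n\in\mathcal N$, which is impossible. QED

This answers problem (a) of [1], and the question raised there about subspaces of $c_0$ and $\ell_p$. To draw further conclusions we use two positive results.

**Theorem C** (Casazza and Jarchow [1, Corollaries 1 and 2]). *A Banach space has $(\overline{\mathcal F})$ if it has a quotient isomorphic to $\ell_1$, or if it is the dual of a subspace of $c_0$ or of $\ell_p$, $1\le p<\infty$.*

**Corollary 1.** *Let $X\subset\ell_p$, $2<p<\infty$, be the space constructed above.*

(a) *$X^*$ has $(\overline{\mathcal F})$, while $X=X^{**}$ fails $(\mathcal K)$. So neither property passes to duals or to preduals, even among uniformly convex spaces.*

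(b) *Property $(\mathcal K)$ does not pass to complemented subspaces.*

(c) *$\mathcal K(X)$ has no RAI, and $\mathcal K(X^*)$ has a RAI but no LAI.*

*Proof.* Theorem C gives (a), and applied to $X\oplus\ell_1$ it gives (b). The space $X^*$ has $(\mathcal K)$ and fails CAP by Lemma 3, so $\mathcal K(X^*)$ has no LAI by Theorem A(c). Taking adjoints is an anti-isomorphism of $\mathcal K(X)$ onto $\mathcal K(X^*)$, and (c) follows. QED

This settles problem (e) of [1]. Problem (b) asks whether the failure of $(\mathcal K)$ is compatible with the existence of a LAI in $\mathcal K(X)$, and with its absence. Theorem 1 provides the first half of the answer. Here is the second.

**Corollary 2.** *There is a uniformly convex space $Y$ which fails $(\mathcal K)$ and for which $\mathcal K(Y)$ has no LAI.*

*Proof.* Let $X$ be our space for some $p<\infty$. Let $Z\subset\ell_r$ be a copy of our space for an exponent $r>2$ with $\frac12-\frac1r<\theta/4$. Put $Y=X\oplus_2Z^*$. A LAI in $\mathcal K(Y)$ would compress to one in $\mathcal K(Z^*)$, contrary to Corollary 1(c).

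Let $R:Z^*\to X$ have norm at most one, and let $n\in\mathcal N$ and $d=d_n$. The vectors $f_i=R^*e_i^*\in Z\subset\ell_r$ have norm at most $1/M_n$. Hölder's and Minkowski's inequalities give
$$\sum_g\|R^*\chi_g\|\le(3d)^{1-1/r}\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_r\le C\,d^{\,3/2-1/r-\theta/4}.$$
The last exponent is less than one. So (7) remains true for compact operators on $Y$, with a constant depending also on $r$, and $Y$ fails $(\mathcal K)$ as before. QED

By Theorem A(a), BAP implies $(\overline{\mathcal F})$. We show next that boundedness cannot be dispensed with. The proof combines Lemma 4 with spaces of convergent sequences, as used by W. Lusky [11] and by W.B. Johnson and T. Oikhberg [8]. Summing renormings of one space follows T. Figiel and W.B. Johnson [5].

**Theorem 2.** *There is a Banach space with separable dual which has AP and fails $(\mathcal K)$.*

*Proof.* Take $p=4$, and put $V=X_\emptyset$ and $V_n=X_{\{n\}}$ for $n\in\mathcal N$. Then $V_n$ is $V$ with a larger equivalent norm. Let $Y_n$ be the space of convergent sequences $x=(x_j)$ with $x_j\in\Pi_jV$. Put $Q_nx=\lim x_j$ and
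$$\|x\|=\max\Big(\sup_j\|x_j\|_V,\ \|Q_nx\|_{V_n}\Big).$$
The operators $x\mapsto(x_1,\dots,x_j,x_j,x_j,\dots)$ show that $Y_n$ has BAP. Hence
$$Y=\Big(\sum_{n\in\mathcal N}Y_n\Big)_{c_0}$$
has AP.

The map $Q_n$ is a quotient map onto $V_n$, with kernel $(\sum_j\Pi_jV)_{c_0}$. So every functional on $Y_n$ has a unique expression $\sum_jf_j(x_j)+f(Q_nx)$. Its norm is $\sum\|f_j\|+\|f\|$, since finitely many terms of a sequence can be chosen independently of its limit. Thus $Y^*$ is the $\ell_1$-sum of the spaces $V_k^*$, $k\in\mathcal N$, and of countably many copies of the spaces $(\Pi_jV)^*$. In particular it is separable.

Let $T\in\mathcal K(Y)$ have norm at most one. Regard $Q_n$ as defined on $Y$, and consider $T^*Q_n^*:V_n^*\to Y^*$. Its component in $V_n^*$ is the adjoint of a compact operator on the reflexive space $V_n$, so (7) applies to it.

Lemma 4 applies to each of the other components, and the resulting inequalities may be added because the sum is an $\ell_1$-sum. The functionals of the two test bases have norm at most $1/M_n$ on $V_n$. We obtain
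$$\sum_{g\in\Gamma_{n+1}}\|T^*Q_n^*\chi_g\|\le Cd_n\Big(\frac1n+\frac{n^2}{M_n}\Big)\le C\,\frac{d_n}n .$$
For $g\in\Gamma_{n+1}$, let $\hat y_g\in Y_n$ be the sequence which is zero for $j\le n$ and equals $y_g$ afterwards. Then $\|\hat y_g\|\le C$ and $Q_n\hat y_g=y_g$. As in the proof of Theorem 1(c), the compact set consisting of $0$ and the vectors $n^{-1/2}\hat y_g$ lies in $\overline{T(B_Y)}$ for no compact operator $T$. QED

## Odds and Ends

Problem (c) of [1] asks whether $\overline{\mathcal F}(P)$ can have a LAI when $P$ is one of G. Pisier's spaces [14]. On these spaces every approximable operator is nuclear, and the answer turns out to be positive for a simple reason. The argument is essentially the one behind the $2$-approximation property of D.P. Sinha and A.K. Karn [17].

**Proposition 2.** *If every approximable operator on a Banach space $P$ is nuclear, then $\overline{\mathcal F}(P)$ has a LAI.*

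*Proof.* Finitely many nuclear operators can be written as $T_j=BA_j$, where the $A_j$ map $P$ into a Hilbert space $H$ and $B:H\to P$ is compact. We may take $B$ injective, so that $B^*$ has dense range. Given $\varepsilon>0$, there is then a finite rank orthogonal projection of the form $Q=\sum_i(B^*f_i)\otimes h_i$ with $\|B-BQ\|<\varepsilon$. The finite rank operator $S=\sum_if_i\otimes Bh_i$ satisfies $SB=BQ$. Hence $\|T_j-ST_j\|\le\varepsilon\|A_j\|$. QED

We close with three questions which our arguments do not decide. The last is part of problem (f) of [1].

(a) Does Theorem 1 hold for $1<p<2$? It fails for $p=1$, by Theorem C, since every infinite dimensional subspace of $\ell_1$ contains a complemented copy of $\ell_1$.

(b) Can $\mathcal K(X)$ have a two-sided approximate identity when $X$ is uniformly convex and fails CAP? The proof of Corollary 1(c) shows that subspaces of $\ell_p$ cannot provide an example.

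(c) Is there a Banach lattice which fails $(\mathcal K)$?
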